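\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\bm}{\mathbf m}
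\newcommand{\bl}{\boldsymbol\ell}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\bn}{\mathbf n}
\newcommand{\bR}{\mathbf R}
\newcommand{\bS}{\mathbf S}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}
\newcommand{\ba}{\mathbf a}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{The Liouville function is incompressible in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be the Liouville function. We show that for every $\eps>0$ there is $\eta>0$ such that, if $X$ is large, $X^\eps\le H\le X$, and $\F$ is an arbitrary family of at most $X^{1-\eps}$ functions bounded by $1$, then
\[
\max_{F\in\F}\Big|\sum_{h\le H}\lambda(x+h)F(h)\Big|\le(1-\eta)H
\]
for all but $X^{1-\eta}$ integers $x\in[X,2X)$. The exponent in the size of $\F$ is best possible. In particular, $\lambda$ has $X^{1-o(1)}$ sign patterns of length $X^\eps$ in $[X,2X)$.
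\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\part{Introduction}

\section{Introduction}

\subsection{Local uniformity against arbitrary test functions}
Let $\lambda$ be the completely multiplicative function equal to $-1$ at every prime. Matom\"aki and Radziwi{\l}{\l} \cite{MR} proved that $\lambda$ has mean $o(1)$ on almost all intervals of length $H$, as soon as $H\to\infty$. One expects this cancellation to survive when $\lambda$ is tested, on each interval, against the worst member of a given family $\F$:
\begin{equation}\label{eq:local}
\sum_{X\le x<2X}\ \sup_{F\in\F}\Big|\sum_{h\le H}\lambda(x+h)F(h)\Big|=o(HX).
\end{equation}

For the linear phases $F(h)=e(\alpha h)$, this is the Fourier uniformity conjecture. Matom\"aki, Radziwi{\l}{\l} and Tao \cite{MRT} proved it for $H\ge X^\eps$. With Ter\"av\"ainen and Ziegler \cite{MRTTZ}, they treated nilsequences in the same range, and polynomial phases for $H\ge\exp((\log X)^{5/8+\eps})$. For linear phases, the exponent $5/8$ was reduced to $1/2$ by Walsh \cite{W2} and to $2/5$ by Pilatte \cite{Pil}. Walsh \cite{W3} reached much shorter intervals under GRH.

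All these proofs depend on the algebraic form of the test functions: they attach a frequency to each interval and solve a functional equation for it. For a random sequence of signs, however, \eqref{eq:local} holds only because each of these families can be discretised into $H^{O(1)}$ functions. This suggests that cardinality is all that matters for $\lambda$ too.

\begin{conjecture}\label{conj}
Let $\eps>0$ and $X^\eps\le H\le X$. Then \eqref{eq:local} holds for every family $\F$ of at most $X^{1-\eps}$ functions bounded by $1$.
\end{conjecture}

A second moment estimate cannot show that a given function matches $\lambda$ on less than a proportion $1/H$ of the intervals, so it says nothing about families larger than $H$. We know of no earlier result on general families of that size in this range. Our main theorem improves on the trivial bound throughout the range of Conjecture \ref{conj}.

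\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $\eta>0$ such that the following holds for all large $X$. Let $X^\eps\le H\le X$ be an integer, and let $\F$ be a family of at most $X^{1-\eps}$ functions $F:\{1,\dots,H\}\to\C$ with $|F|\le1$. Then
\[
\max_{F\in\F}\Big|\sum_{h\le H}\lambda(x+h)F(h)\Big|\le(1-\eta)H
\]
for all but at most $X^{1-\eta}$ integers $x\in[X,2X)$.
\end{theorem}

The conclusion fails for the family of the $X$ blocks of $\lambda$ itself, so the exponent is optimal. We stress that Theorem \ref{thm:main} falls short of Conjecture \ref{conj}. It gives a fixed saving and not $o(1)$, and it does not shorten the intervals in the Fourier uniformity conjecture. Its one deep input is the zero-free half-plane for Dirichlet $L$-functions recently established in \cite{OAI}.

\subsection{Relation to the conjectures of Chowla and Sarnak}
Chowla's conjecture predicts that $\lambda$ contains all $2^H$ sign patterns of length $H$. The number of patterns was shown to be superlinear by Frantzikinakis and Host \cite{FH2}, at least quadratic by McNamara \cite{McN}, and superpolynomial in \cite{MRTTZ}, whose authors also ask about the frequencies of the patterns. Theorem \ref{thm:main} shows that, in every polynomial range, new patterns appear essentially as fast as there is room for them.

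\begin{corollary}\label{cor:patterns}
Let $\eps>0$, let $X$ be large and let $X^\eps\le H\le X$. For all but $X^{1-\eta}$ integers $x\in[X,2X)$, the pattern $(\lambda(x+1),\dots,\lambda(x+H))$ occurs for at most $X^\eps$ starting points in $[X,2X)$. Consequently, for every fixed $A>1$, the first $H^A$ values of $\lambda$ contain $H^{A-o(1)}$ distinct sign patterns of length $H$.
\end{corollary}

Indeed, at most $X^{1-\eps}$ patterns occur more than $X^\eps$ times, and we may take them as $\F$. The second assertion follows by taking $X=H^A/3$ and $\eps$ small.

Sarnak's conjecture says that $\lambda$ does not correlate with sequences of low complexity. Taking $\F$ to be the set of blocks of a sequence gives a statement in this direction in which complexity is measured at a single length.

\begin{corollary}\label{cor:sarnak}
Let $0<\eps<1$ and let $X$ be large. If $b:\{1,\dots,\lfloor 3X\rfloor\}\to\{\pm1\}$ has at most $X^{1-\eps}$ distinct blocks of length $\lceil X^\eps\rceil$, then $b(n)\ne\lambda(n)$ for at least $\eta X/4$ values of $n$.
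\end{corollary}

Similarly, suppose that an automaton with $S$ states computes $\lambda(n)$ for $n\le 3X$, reading the digits of $n$ in a fixed base $q$ from the most significant one. Choose $q^j\asymp X^\eps$ with $q^j\ge2\lceil X^\eps\rceil$. At most $Sq^j$ distinct blocks of length $\lceil X^\eps\rceil$ start in the first half of an interval $[aq^j,(a+1)q^j)$. Hence $S\ge X^{1-o(1)}$, which is optimal. Dubbe \cite{Dub} proved a lower bound of this strength for the automaticity of the primes.

\subsection{Overview of the proof and comparison with previous work}
Suppose that the blocks of $\lambda$ are close to the words of a small dictionary $\F$. Following \cite{MRT} and Walsh \cite{W1}, we use multiplicativity to pass to larger scales. A long interval near $z$ contains, for each $m$ of size about $P$, a dilated copy of a block near $z/m$. This copy sits on the multiples of $m$, which we call the \emph{zero class}, and two copies agree where they overlap. In earlier work the copies are glued by applying the Chinese remainder theorem to their frequencies. Here there are no frequencies, and we use three other observations.

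\begin{itemize}[leftmargin=2em]
\item \emph{Repetition makes zero classes typical.} A word that recurs $X^\eps$ times cannot say much about the residues of its position. This is Gallagher's larger sieve \cite{Gal}. It plays the role that the entropy decrement argument plays in \cite{Tao,FH2}, but it applies to primes of polynomial size.
\item \emph{Boundedly many copies determine the others.} They also carry little more information than a single copy, unless the dictionary can be made much smaller. A majority vote then produces a word on the whole long interval.
\item \emph{The dictionary does not grow.} On zero classes, the new word is close to words of the old dictionary. By the first observation, the same is true on a positive proportion of all residue classes. We may therefore keep the old dictionary, provided that we read it along progressions of step $m$.
\end{itemize}

An expansion estimate turns this positive proportion into almost all, and we iterate. The organisation of the iteration is borrowed from Pilatte \cite{Pil}, who builds a tower of lifts from a dichotomy and an expansion estimate. In our dichotomy, the alternative to lifting is a compression of the dictionary.

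After $k$ steps, a $k$-fold Dirichlet convolution correlates with the dictionary along many progressions whose step is about $P^k$. A high moment shows that one of its Gowers norms is at least $X^{-11}$, where the order of the norm does not depend on $k$. This is impossible for large $k$. The qualitative uniformity of multiplicative functions \cite{FH1} is too weak to show this, so we prove the required power saving by degree lowering, a method due to Peluse \cite{Pel} and Peluse and Prendiville \cite{PP}. To remove main terms we balance primes against products of two primes, as Tao and Ter\"av\"ainen do in \cite{TT}.

\subsection{Notation}
We write $[N]=\{1,\dots,\lfloor N\rfloor\}$, $e(t)=e^{2\pi it}$, and $\|t\|$ for the distance to the nearest integer. For an interval $U$, we write $U^+$ for its upper half and $X^U=\{X^u:u\in U\}$. For finitely supported $f:\Z\to\R$, we put $\Delta_hf(n)=\prod_{\omega\in\{0,1\}^s}f(n+\omega\cdot h)$ for $h\in\Z^s$, and $\|f\|_{U^s}^{2^s}=\sum_{n,h}\Delta_hf(n)$. Gowers norms on $\Z/q\Z$ are normalised as usual. We use their standard properties freely; see \cite[Chapter 11]{TV}.

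Throughout, $X$ tends to infinity along a sequence, which we refine when convenient, and all objects may depend on $X$. Implied constants may depend on the fixed parameters of Definition \ref{def:param}. We write \emph{whp} for `with probability $1-o(1)$'.

A \emph{word} is a $\{\pm1\}$-valued function on a finite set. It has \emph{length} $L$ if that set is $[L]$. We write $d_I(u,v)$ for the proportion of $I$ on which the words $u,v$ differ, and call them \emph{$\theta$-close} on $I$ if $d_I(u,v)\le\theta$. For random words, $u\approx v$ on $I$ means $\E\,d_I(u,v)=o(1)$. Equivalently, they are $\theta$-close whp for some $\theta=o(1)$. We write $u\approx\F$ if $u\approx F$ for some random $F\in\F$. The \emph{window} $\psi[n;R,L]$ of a function $\psi$ is the word $(\psi(n+Rh))_{h\in[L]}$.

\section{Definitions and reductions}

\subsection{Parameters and multipliers}

\begin{definition}[Global parameters]\label{def:param}
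Fix $0<\eps<1$ and an integer $T$ which is large in terms of $\eps$. Put
\[
P=X^{1/T},\qquad D=T^{1/3},\qquad \tau=T^{-1/4}.
\]
Fix an even integer $s\ge40/\tau$, and then an integer $k$ which is large in terms of $s$ and $T$. Finally, put $w_i=100^{-i}T^{-2}$, $\gamma=w_{k+T+2}$ and $B=k+3$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{OAI}; see also \cite{Liu}}]
No Dirichlet $L$-function has a zero with real part greater than $7/8$.
\end{theorem}

We use this only through its standard consequence, obtained by Perron's formula as in \cite[Chapter 5]{IK}. If $\chi$ is a character modulo $q$, $x\ge X^\gamma$ and $q,|t|\le X^{O(1)}$, then
\begin{equation}\label{eq:pnt}
\sum_{p\le x}\chi(p)p^{it}\log p=\ind{\chi=\chi_0}\frac{x^{1+it}}{1+it}+O(x^{9/10}).
\end{equation}

\begin{definition}[Multipliers]
Let $\mathbf p,\mathbf p'$ be independent random primes in $[P^{1/2},(PX^\gamma)^{1/2}]$, with probabilities proportional to $(\log p)/p$. Let $\mathbf q$ be a random prime in $[P,PX^\gamma]$, with probabilities proportional to
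\[
\frac{\log q}{q}\min\Big(\log\frac qP,\ \log\frac{PX^\gamma}q\Big).
\]
A \emph{multiplier} $\bm$ equals $\mathbf q$ or $\mathbf p\mathbf p'$, each with probability $1/2$. We also call its possible values multipliers.

We let $\bl$ be a random prime in $[X^\gamma,X]$ with probabilities proportional to $(\log\ell)/\ell$. We let $\bx$ and $\bx_U$ be random integers in $[1,X^B]$ and $X^U$, with probabilities proportional to $1/x$.
\end{definition}

Whenever such a variable, or a copy $\bm',\bm_1,\dots$ of one, is introduced, it is independent of everything else.

\begin{lemma}\label{lem:mult}
For $1\le n,q\le X^{O(1)}$, $|t|\le X^{O(1)}$ and $\chi$ modulo $q$, we have
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\PP(\bm=m)\ll1/m$ and $\PP((\bm,n)>1)\ll P^{-1/2}$;
\item $\E\,\bm\ind{\bm\mid n}\ll1$ and $\E\,\bl\ind{\bl\mid n}\ll1$;
\item $\E\,\lambda(\bm)\chi(\bm)\bm^{it}\ll P^{-1/20}$.
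\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the prime number theorem and the fact that $n$ has $O(1)$ prime factors above $X^\gamma$. Let $\mathbf y$ be uniform on $[\frac12\log P,\frac12\log(PX^\gamma)]$. The sum of two independent copies of $\mathbf y$ has the triangular density used to define $\mathbf q$. So, by \eqref{eq:pnt} and partial summation, both $\E\chi(\mathbf q)\mathbf q^{it}$ and $(\E\chi(\mathbf p)\mathbf p^{it})^2$ equal $\ind{\chi=\chi_0}(\E e^{it\mathbf y})^2+O(P^{-1/20})$. They enter (iii) with opposite signs.
\end{proof}

Call a random positive integer $\bz\le X^{O(1)}$ \emph{diffuse} if $\PP(\bz=z)\ll1/(z\log X)$ for all $z$. A subset of $[1,X^B]$ that $\bx$ avoids whp is avoided whp by every diffuse variable. The same holds for a set depending on other data, if the variable is diffuse conditionally on those data. By Lemma \ref{lem:mult}(ii), if $\bz$ is diffuse then so are $\bm\bz$ and $\bl\bz$.

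\subsection{Models}
The following definition records what remains of our hypothesis after $j$ lifts.

\begin{definition}[Model]\label{def:model}
Let $(\bR,\psi,\F)$ be a random triple, in which $\bR$ is a product of $j$ multipliers with $\PP(\bR=R)\ll P^{-j}$ for all $R$, $\psi$ is a function $\N\to\{\pm1\}$, and $\F$ is a family of at most $K$ words of length $L$. Put $g=\lambda\psi$, and let $U$ be an interval of fixed positive length. The triple is a \emph{model of height $j$} with parameters $(U,L,K)$ if
\begin{enumerate}[label=(M\arabic*)]
\item $\psi[\bx_U;\bR,L]\approx\F$;
\item $g(\bm\bx)\approx g(\bm'\bx)$ and $g(\bl\bx)\approx g(\bx)$ on $U$;
\item $g(\bm_1\cdots\bm_j\bx)\approx1$ on $U$.
\end{enumerate}
In (M2) and (M3), a relation holds \emph{on $U$} if, with probability $o(1)$, all arguments of $g$ lie in $X^U$ and the two sides differ.

The triple is a \emph{weak model} if it satisfies (M2), (M3) and the following weakening of (M1): for some $\theta=o(1)$, the window $\psi[\bx_{U^+};\bR,L]$ is $\theta$-close to a word of $\F$ with probability $\gg1$.
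\end{definition}

A model remains one if $U$ is replaced by a subinterval of fixed positive length. The models that we construct will satisfy
\begin{equation}\label{eq:standing}
U\subset\Big[1+\frac jT-\tau,\ 1+\frac jT+\tau\Big],\qquad X^{\tau/2}\le L\le X^\tau,\qquad K\le X^{1-\eps+\tau}.
\end{equation}

\subsection{The lifting theorem and the uniformity theorem}

\begin{theorem}[Lifting theorem]\label{thm:lifting}
Suppose that Theorem \ref{thm:main} fails for $\eps$. Then, along some sequence $X\to\infty$, there is a model of height $k$ satisfying \eqref{eq:standing}.
\end{theorem}

Write $\bS_j=\bm_1\cdots\bm_j$ and $\alpha_j(n)=\lambda(n)\,n\,\PP(\bS_j=n)$. Then $\alpha_{i+j}$ is the Dirichlet convolution $\alpha_i*\alpha_j$, and $\alpha_j=O(1)$ for $j\le k$. The function $\alpha_k$ is supported on $[P^k,XP^k]$.

\begin{theorem}[Uniformity theorem]\label{thm:unif}
For large $X$, we have $\|\alpha_k\|_{U^s}\le X^{-12}(XP^k)^{(s+1)/2^s}$.
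\end{theorem}

We prove these theorems in Parts \ref{part:lift} and \ref{part:unif} respectively.

\subsection{Deduction of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails, and take the model given by Theorem \ref{thm:lifting}. Put $\nu(n)=\E\,\bS_k\ind{\bS_k\mid n}$ and $f=\alpha_k*(\lambda\ind{[X^2]})$. Then $f=O(1)$, $f$ is supported on $[X^3P^k]$, and $f=\lambda\nu$ on $[X^2P^k]$. We have $\E\,\nu(\bx_U)=1+o(1)$, so (M3) gives
\[
\E f(\bx_U)\psi(\bx_U)=\E\,\nu(\bx_U)g(\bx_U)=1+o(1).
\]
A shift by $\bR h$ with $h\le L$ changes the law of $\bx_U$ by $o(1)$ in total variation. Hence, by (M1) and Jensen's inequality,
\[
\E\sum_{F\in\F}\Big(\frac1L\sum_{h\le L}f(\bx_U+\bR h)F(h)\Big)^s\ge1-o(1).
\]

Take a prime $q\in[X^4P^k,2X^4P^k]$, and regard $f$ and $\alpha_k$ as functions on $\Z/q\Z$. We have $|\F|\le X$, and each value of $\bR$ or $\bx_U$ has probability $O(P^{-k})$. Since $s$ is even, there are words $F_R$ such that
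\[
\frac1{q^2}\sum_{n,R\in\Z/q\Z}\Big(\frac1L\sum_{h\le L}f(n+Rh)F_R(h)\Big)^s\gg X^{-9}.
\]
Expand the power. The tuples $(h_1,\dots,h_s)$ in which no value appears exactly once contribute $O(L^{-s/2})=O(X^{-10})$. So there are a tuple in which some value appears exactly once, and signs $c(R)$, such that
\[
\Big|\frac1{q^2}\sum_{n,R}c(R)\prod_{i\le s}f(n+Rh_i)\Big|\gg X^{-9}.
\]
This average involves at most $s+1$ pairwise independent linear forms. By the generalised von Neumann inequality, $\|f\|_{U^s(\Z/q\Z)}\gg X^{-9}$.

Now $f$ is a signed sum of at most $X^2$ dilates of $\alpha_k$, and dilation preserves Gowers norms on $\Z/q\Z$. Therefore $\|\alpha_k\|_{U^s(\Z/q\Z)}\gg X^{-11}$. As $\alpha_k$ is supported on $[1,q/X^3]$, this says that $\|\alpha_k\|_{U^s}\gg X^{-11}q^{(s+1)/2^s}$, contradicting Theorem \ref{thm:unif}.
\end{proof}

\part{The lifting theorem}\label{part:lift}

\section{From weak models to models}

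In this section we show that structure on a few windows spreads to almost all windows at a slightly smaller scale. The expansion argument is of the kind used in \cite{MRT,W3,Pil}.

\begin{lemma}[Spreading]\label{lem:spread}
Fix $v\in[10\gamma,w_0]$. Let $R$ be a product of at most $k$ multipliers, $X^{1/2}R\le Z\le X^B$ and $P\le L\le X^\tau$. Let $\psi:\N\to\{\pm1\}$, and let $\F$ be a family of at most $K$ words of length $L$. Let $\Omega\subset[Z,3Z]$ be a set of $\delta Z$ integers, where $\delta\ge X^{-o(1)}$. Suppose that $\psi[n;R,L]$ is $\theta$-close to some $F_n\in\F$ for every $n\in\Omega$, where $\theta=o(1)$, and that
\begin{equation}\label{eq:smallprime}
\sum_{Z\le n\le4Z}\ \sum_{\substack{\ell\mid n,\ \ell\text{ prime}\\X^{v/10}\le\ell\le4X^{v/5}}}\ind{\psi(n)\ne-\psi(n/\ell)}\log\ell=o(\delta Z\log X).
\end{equation}
Put $L'=\lfloor L/X^v\rfloor$ and define $U'$ by $X^{U'}=[ZX^{-v/5},ZX^{-v/10}]$. Then $\psi[\bx_{U'};R,L']\approx\F'$ for a family $\F'$ of at most $KX^{3v}$ words.
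\end{lemma}

\begin{proof}
Let $\ba$ be the sum of a uniform multiple of $L'$ in $[0,L/2]$ and an independent uniform element of $[X^v]$. Put
\[
\omega(n)=\PP(n-R\ba\in\Omega),\qquad\Theta(x)=\sum_{\ell\text{ prime}}\frac{\log\ell}\ell\,\omega(\ell x).
\]
Then $\omega$ is supported on $[Z,4Z-R]$, and $|\omega(n+R)-\omega(n)|\ll X^{-v}$.

We first claim that $\Theta(\bx_{U'})\gg\delta$ whp. Fix $[Y,2Y]\subset X^{U'}$ and put $y=Z/2Y$. For $x\in[Y,2Y]$, only the primes $\ell\in[y,8y]$ contribute to $\Theta(x)$, and they are too small to divide $R$. Give the group $(\Z/R\Z)^\times\times\R_{>0}$ the product of the uniform probability measure and $dt/t$. On this group let $\omega^*(b,t)=\omega(n)$, where $n$ is the largest integer with $n\le t$ and $n\equiv b\pmod R$. Its integral $c$ satisfies $c\gg\delta$, because the integers not coprime to $R$ have density $O(P^{-1/2})$. Put
\[
\Theta^*(b,t)=\sum_{y\le\ell\le8y}\frac{\log\ell}\ell\,\omega^*(\ell b,\ell t),\qquad
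\overline\Theta(t)=\frac1{\varphi(R)}\sum_{b}\int_y^{8y}\omega^*(b,rt)\,\frac{dr}r.
\]
At the character $\chi(b)t^{i\xi}$, the Fourier transform of $\Theta^*-\overline\Theta$ is that of $\omega^*$ multiplied by
\[
\sum_{y\le\ell\le8y}\frac{\log\ell}\ell\chi(\ell)\ell^{i\xi}-\ind{\chi=\chi_0}\int_y^{8y}r^{i\xi}\,\frac{dr}r.
\]
This factor is always $O(1)$, and it is $O(y^{-1/10})$ for $|\xi|\le X^{B+1}$ by \eqref{eq:pnt}. Dilating $t$ by $1+O(X^{-B-1})$ changes $\omega^*$ on a set of measure $O(1/X)$, so the frequencies $|\xi|>X^{B+1}$ contribute $O(1/X)$ to $\|\omega^*\|_2^2$. By Plancherel's theorem, $\|\Theta^*-\overline\Theta\|_2\ll X^{-v/100}$.

Now $\overline\Theta=c$ on $[Y,2Y]$. Also, if $x\in[Y,2Y-R]$ is coprime to $R$, then $\Theta^*=\Theta(x)+O(X^{-v/2})$ on the cell $\{x\bmod R\}\times[x,x+R)$. These cells are disjoint and have measure $\gg1/Y$. As $\delta\ge X^{-o(1)}$, the claim follows.

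Let $\F'$ consist of the words $h\mapsto-F(a+\ell h)$ of length $L'$, where $F\in\F$, $a$ is a value of $\ba$, and $\ell\le4X^{v/5}$. It has at most $KX^{3v}$ members. Let $\kappa(x)$ be the distance from $\psi[x;R,L']$ to $\F'$. If $\ell x=n+Ra$ with $n\in\Omega$, then $\kappa(x)$ is at most the proportion of $h\in[L']$ for which $i=a+\ell h$ satisfies $\psi((n+Ri)/\ell)\ne-F_n(i)$. For fixed $\ell$ and uniform $h\in[L']$, the variable $\ba+\ell h$ lies in $[L]$ and takes each value with probability $O(1/L)$. Hence
\[
\E\,\Theta(\bx_{U'})\kappa(\bx_{U'})\ll\frac1{ZL\log X}\sum_{n\in\Omega}\sum_{i\le L}\sum_{\substack{\ell\mid n+Ri\\X^{v/10}\le\ell\le4X^{v/5}}}\ind{\psi((n+Ri)/\ell)\ne-F_n(i)}\log\ell.
\]
The terms with $\psi(n+Ri)\ne F_n(i)$ contribute $O(\theta\delta)$. The others contribute $o(\delta)$, by \eqref{eq:smallprime}. Together with the claim, this gives $\E\,\kappa(\bx_{U'})=o(1)$.
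\end{proof}

\begin{corollary}\label{cor:spread}
Suppose that there is a weak model of height $j\le k$ with parameters $(U,L,K)$, where $|U|=v\in[10\gamma,w_0]$, $P\le L\le X^\tau$ and $X^U\subset[X^{2/3}P^j,X^B]$. Then there is a model of height $j$ with parameters $(U',\lfloor L/X^v\rfloor,KX^{3v})$, where $U'\subset U$ and $|U'|=v/10$.
\end{corollary}

\begin{proof}
Choose $Z$ uniformly among the powers of two with $[Z,4Z]\subset X^{U^+}$. Let $\Omega$ be the set of $n\in[Z,2Z]$ whose window is $\theta$-close to a word of $\F$. With probability $\gg1$ we have $|\Omega|\gg Z$. By (M2), the left side of \eqref{eq:smallprime} is $o(Z\log X)$ whp. So for some fixed $Z$, both statements hold with probability $\gg1$.

Condition the triple on this event. This preserves (M2), (M3) and the bound on the law of $\bR$. Now apply Lemma \ref{lem:spread} to each value of the triple. The conclusion is uniform, since we may apply the lemma to the worst value for each $X$.
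\end{proof}

\section{Zero classes}\label{sec:zero}

In this section $R$ is a product of at most $k$ multipliers, $N\le X$, and $\bz\ge X^{1-\eps/4}$ is diffuse. A \emph{class} is a pair $(m,r)$ with $m$ a multiplier and $r\in[m]$. We identify it with the set of $h\in[N]$ congruent to $r$ modulo $m$. The \emph{zero class} of $m$ is
\[
C(m)=\{h\in[N]:m\mid\bz+Rh\}.
\]
A \emph{uniform class} $\bc$ consists of a random multiplier and a uniform residue, independent of everything else. Boundedly many independent multipliers are whp coprime to $R$ and to each other, and we ignore the complementary event from now on.

In the next two lemmas, $I\subset[N]$ is a progression of length at least $P^3$ whose step is a product of at most two multipliers, and $u,v$ are words on $I$.

\begin{lemma}\label{lem:restrict}
For each value of $\bz$, we have $\E\,d_{I\cap C(\bm)}(u,v)\ll d_I(u,v)+o(1)$.
\end{lemma}

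\begin{proof}
We have $|I\cap C(m)|\gg|I|/m$ when $m$ is coprime to $R$ and to the step of $I$. Sum Lemma \ref{lem:mult}(ii) over the points $n=\bz+Rh$ with $u(h)\ne v(h)$.
\end{proof}

\begin{lemma}\label{lem:large}
We have $\E\,|d_{I\cap\bc}(u,v)-d_I(u,v)|^2\ll P^{-1/2}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:mult}(i), we may reparametrise and assume that $I$ is an interval. Let $S(\xi)=|I|^{-1}\sum_{h\in I}\ind{u(h)\ne v(h)}e(\xi h)$. For a given modulus $m$, the mean square over the residues is
\[
\ll\sum_{0<a<m}|S(a/m)|^2+(m/|I|)^2.
\]
A given non-zero fraction occurs in this sum with probability $O(P^{-1/2})$. The fractions that can occur are $|I|^{-1}$-separated, so the large sieve inequality completes the proof.
\end{proof}

The next lemma, a form of the larger sieve, is where the size of the dictionary matters.

\begin{lemma}\label{lem:larger}
Let $\sigma$ be a function of $\bz$ taking at most $X^{1-\eps/2}$ values. For any set $\mathcal E$ of pairs,
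\[
\PP\big((\sigma,C(\bm))\in\mathcal E\big)\ll\PP\big((\sigma,\bc)\in\mathcal E\big)^{1/2}+o(1).
\]
\end{lemma}

\begin{proof}
For $m$ coprime to $R$, the class $C(m)$ and the residue $\bz\bmod m$ determine each other. By Cauchy--Schwarz, it suffices to show that the following quantity is $O(1)$:
\[
\sum_a\frac1{\PP(\sigma=a)}\sum_{\sigma(z)=\sigma(z')=a}\PP(\bz=z)\,\PP(\bz=z')\ \E\,\bm\ind{\bm\mid z-z'}.
\]
The terms with $z\ne z'$ contribute $O(1)$, by Lemma \ref{lem:mult}(ii). Those with $z=z'$ contribute $\ll P^2X^{1-\eps/2}\max_z\PP(\bz=z)\ll P^2X^{-\eps/4}\le1$.
\end{proof}

Thus a property of $(\sigma,\bc)$ that holds whp also holds whp for $(\sigma,C(\bm))$. Conversely, a property of $(\sigma,C(\bm))$ that holds whp holds with probability $\gg1$ for $(\sigma,\bc)$. The estimates of this section are uniform, so we may apply them conditionally on other data and then average.

\section{Proof of the lifting theorem}

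\subsection{Lifting or compressing}
For $U=[u,u+w]$, put
\[
U^\up=\Big[u+\frac1T+\frac{6w}{10},\ u+\frac1T+\frac{7w}{10}\Big],\qquad U^\dn=\Big[u-\frac1T,\ u-\frac1T+w-\gamma\Big].
\]

\begin{proposition}\label{prop:step}
Suppose that there is a model of height $j<k$ with parameters $(U,L,K)$ satisfying \eqref{eq:standing}, where $|U|=w\in[100\gamma,w_1]$. Then, along a subsequence, one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is a weak model of height $j+1$ with parameters $(U^\up,\lfloor L/X^{3w}\rfloor,KX^{4w})$.
\item There is a weak model of height $j$ with parameters $(V,\lfloor L/P^3\rfloor,KP^{-D})$, where $V\in\{U,U^\dn\}$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:lifting} assuming Proposition \ref{prop:step}]
If Theorem \ref{thm:main} fails, then along some sequence there are $X^{1-o(1)}$ integers $x\in[X,2X)$ for which the maximum is $(1-o(1))H$. Multiply the functions in $\F$ by the roots of unity of order $\lceil\log X\rceil$, and take the signs of their real parts. This gives $X^{1-\eps+o(1)}$ words, and each of these windows $\lambda[x;1,H]$ is $\theta$-close to one of them, for some $\theta=o(1)$.

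Cut $[H]$ into blocks of length $\lfloor X^\tau\rfloor$, discarding the remainder. For each such $x$, the distance is at most $4\theta$ on at least half of the blocks. So one block works for at least half of these $x$. Restrict the words to that block and apply Lemma \ref{lem:spread} with $\psi=\lambda$, $R=1$, $Z=X$ and $v=w_0/10$. We obtain a model of height $0$ with $g=1$ and $|U|=w_1$.

Given a model with $|U|=w_i$, apply Proposition \ref{prop:step} and then Corollary \ref{cor:spread}. After shrinking the interval if necessary, we obtain a model with $|U|=w_{i+1}$. We repeat this until the height is $k$.

The factors $X^{O(w_i)}$ change $K$, $L$ and the scale by $X^{O(T^{-2})}$ in total. Since $K\ge1$ in any weak model, case (ii) occurs at most $2T/D$ times. Hence there are at most $k+T$ steps, and $w_i\ge100\gamma$ whenever the proposition is applied. At every stage we have $L\ge X^{\tau-O(1/D)}$, and $U$ lies within $O(1/D)$ of $1+j/T$. The constants in these exponents are absolute, and $1/D=\tau T^{-1/12}$. So \eqref{eq:standing} holds throughout.
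\end{proof}

In the rest of this section we prove Proposition \ref{prop:step}. Fix the model $(\bR,\psi,\F)$. Note that $\bR PL$ is smaller than the integers in $X^{U^\dn}$ by a power of $X$.

For $n\in X^{U^\dn}$, let $g^\dn(n)$ be the more likely value of $g(\bm n)$, and put $\psi^\dn=\lambda g^\dn$. By (M2),
\begin{equation}\label{eq:down}
g^\dn(\bx_{U^\dn})\approx g(\bm\bx_{U^\dn}).
\end{equation}
The function $g^\dn$ satisfies (M2) and (M3) on $U^\dn$. For example,
\[
g^\dn(\bm\bx)\approx g(\bm\bm''\bx)\approx g(\bm'\bm''\bx)\approx g^\dn(\bm'\bx)
\]
because $\bm\bx$, $\bm'\bx$ and $\bm''\bx$ are diffuse, and the other two relations follow in the same way.

We may assume that (ii) holds along no subsequence. This means the following.

\begin{itemize}[leftmargin=3em]
\item[(NC)] Let $(\phi,V)$ be $(\psi,U)$ or $(\psi^\dn,U^\dn)$. Let $\theta=o(1)$, and let $\mathcal G$ be a family of at most $KP^{-D}$ words, depending on the triple. Then whp $\phi[\bx_{V^+};\bR,\lfloor L/P^3\rfloor]$ is not $\theta$-close to any word of $\mathcal G$.
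\end{itemize}

\subsection{Rigidity}
When no compression is possible, a word is determined by boundedly many zero classes.

\begin{lemma}\label{lem:rigid}
Let $(\phi,V)$ be as in \textup{(NC)}, and fix $1\le E\le3\tau T$. Let $N\in[L/P,PL]$, and let $\V$ be a family of at most $KP^E$ words of length $N$. Both may depend on the triple and on auxiliary random data. Conditionally on all these data, let $\bz$ be diffuse, with $(\bz+\bR h)/m\in X^{V^+}$ for all $|h|\le N$ and all multipliers $m$, and let $\bv\in\V$ be a function of $\bz$. Suppose that
\begin{equation}\label{eq:rigidhyp}
\bv(h)\approx\lambda(\bm)\,\phi\Big(\frac{\bz+\bR h}{\bm}\Big)\quad\text{on }C(\bm).
\end{equation}
Let $\theta=o(1)$ and $J=\lceil10(D+E)\rceil$. Then whp the following hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item At most $P^{D+E+3}$ words of $\V$ are $\theta$-close to $\bv$ on $C(\bm_1)$.
\item Every word of $\V$ that is $\theta$-close to $\bv$ on each of $C(\bm_1),\dots,C(\bm_J)$ is $(\theta+P^{-1/8})$-close to $\bv$ on $[N]$.
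\end{enumerate}
\end{lemma}

\begin{proof}
(a) Call a word of $\V$ \emph{popular} on a class if more than $P^{D+E+3}$ words of $\V$ are $\theta$-close to it there. Keep each word of $\V$ independently with probability $P^{-D-E-2}$. Since $|\V|e^{-P}=o(1)$, this shows that for each class there are at most $2KP^{-D-2}$ words such that every popular word is $\theta$-close to one of them on that class. For a given $m$, restrict these words to their classes, multiply by $\lambda(m)$, and take the union over all residues. We get a family $\mathcal G_m$ of at most $KP^{-D}$ words, which we truncate to length $\lfloor N/m\rfloor$.

Suppose that $\bv$ is popular on $C(\bm_1)$ with probability $\gg1$ along a subsequence. Write $C(\bm_1)=(\bm_1,r)$ and $\bn=(\bz+\bR(r-\bm_1))/\bm_1$. By \eqref{eq:rigidhyp}, the window $\phi[\bn;\bR,\lfloor N/\bm_1\rfloor]$ is $o(1)$-close to a word of $\mathcal G_{\bm_1}$ with probability $\gg1$.

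For each value of the triple, fix $\bm_1$ and the auxiliary data so that this remains true. The variable $\bn$ is still diffuse, since each of its values comes from at most $\bm_1$ values of $\bz$. Cut the window into blocks of length $\lfloor L/P^3\rfloor$ and keep the best block, as in the proof of Theorem \ref{thm:lifting}. This contradicts (NC).

(b) Let $\NN_i$ be the set of words of $\V$ that are $\theta$-close to $\bv$ on each of $C(\bm_1),\dots,C(\bm_i)$, but not $(\theta+P^{-1/8})$-close to $\bv$ on $[N]$. Condition on the data and on $\bm_1,\dots,\bm_i$. Then $\NN_i$ is determined by $\sigma=(\bv,C(\bm_1),\dots,C(\bm_i))$, which takes at most $KP^{E+2J}\le X^{1-\eps/2}$ values.

By Lemma \ref{lem:large}, a word of $\NN_i$ is $\theta$-close to $\bv$ on a uniform class with probability $O(P^{-1/4})$. So whp at most $P^{-1/5}|\NN_i|$ words of $\NN_i$ are. By Lemma \ref{lem:larger}, the same holds for the zero class of $\bm_{i+1}$; that is, $|\NN_{i+1}|\le P^{-1/5}|\NN_i|$ whp. With (a), we get $|\NN_J|<1$ whp.
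\end{proof}

\subsection{Construction of the lift}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Put $L^\up=\lfloor L/X^{3w}\rfloor$. For $L^\up\le L'\le L/2$, let $\F(L')$ consist of the words $h\mapsto F(a+h)$ of length $L'$, where $F\in\F$ and $a\in[0,L/2]$ is a multiple of $L^\up$. Then $|\F(L')|\ll KX^{3w}$. If $\bn\in X^{U^+}$ is diffuse given the triple, then, uniformly in $L'$,
\begin{equation}\label{eq:subwords}
\psi[\bn;\bR,L']\approx\F(L').
\end{equation}
To see this, apply (M1) at $\bn-\bR a$ and average over $a$. Each position of $[L]$ is covered by a proportion $O(L'/L)$ of the offsets $a$.

Let $N=\lfloor PL/X^w\rfloor$ and $\bz=\bx_{U^\up}$, and use the notation of Section \ref{sec:zero}. For a class $c$ of modulus $m$, let $\F_c$ consist of the words of $\F(\lceil N/m\rceil)$, multiplied by $\lambda(m)$ and written in order along $c$, the last letter being dropped if necessary. On $C(m)$ define
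\[
\phi_m(h)=\lambda(m)\,\psi\Big(\frac{\bz+\bR h}m\Big)=\lambda(\bz+\bR h)\,g\Big(\frac{\bz+\bR h}m\Big).
\]
This is $\lambda(m)$ times a window of $\psi$, whose position is diffuse given $m$. Replace that window by a nearest word of $\F(\lceil N/m\rceil)$, and call the result $F_m\in\F_{C(m)}$. By \eqref{eq:subwords}, $F_\bm\approx\phi_\bm$. Lemma \ref{lem:restrict} and \eqref{eq:down} then give
\begin{equation}\label{eq:overlap}
F_\bm(h)\approx\lambda(\bz+\bR h)\,g^\dn\Big(\frac{\bz+\bR h}{\bm\bm'}\Big)\approx F_{\bm'}(h)\quad\text{on }C(\bm)\cap C(\bm').
\end{equation}
By the first of these relations, Lemma \ref{lem:rigid} applies to the word of $\F(\lceil N/\bm\rceil)$ underlying $F_\bm$. Here $\phi=\psi^\dn$, $E=1$, and the auxiliary datum is $\bm$. The zero classes for this word correspond to the sets $C(\bm)\cap C(m')$.

Choose $\theta=o(1)$ such that the two ends of \eqref{eq:overlap} are $\theta$-close whp. Call two words on classes of coprime moduli \emph{compatible} if they are $\theta$-close on the intersection of the classes. Let $J=\lceil10(D+1)\rceil$, and consider the \emph{sample}
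\[
\sigma=\big(C(\bm_i),F_{\bm_i}\big)_{0\le i\le J}.
\]
We write $\sigma^-$ for the sample without the term $i=0$.

\smallskip
\emph{Step 1: the sample takes few values.} Let $i\ne1$. Whp $F_{\bm_i}$ is compatible with $F_{\bm_1}$. Any word of $\F_{C(\bm_i)}$ compatible with $F_{\bm_1}$ is then $2\theta$-close to $F_{\bm_i}$ on the overlap. By Lemma \ref{lem:rigid}(a), whp there are at most $P^{D+4}$ such words. This list of words depends only on $F_{\bm_1}$ and the two classes, and there are at most $P^3$ classes. So whp $\sigma$ lies in a set $\Sigma$, depending only on the triple, with
\[
|\Sigma|\le KP\cdot P^{3(J+1)}\cdot P^{(D+4)J}\le KX^\tau.
\]
We merge all values outside $\Sigma$ into a single one. Then Lemma \ref{lem:larger} applies to $\sigma$, after conditioning on the triple and the $\bm_i$.

\smallskip
\emph{Step 2: decoding.} For each class $c$, if some word of $\F_c$ is compatible with all of $F_{\bm_1},\dots,F_{\bm_J}$, choose one and call it $G_c$. This choice depends only on $\sigma^-$. By Lemma \ref{lem:rigid}(b), whp $G_{C(\bm)}$ exists, and $G_{C(\bm)}\approx F_\bm$. Neither word depends on $\bm_0$. So Lemma \ref{lem:restrict} and \eqref{eq:overlap} show that $G_{C(\bm)}$ is whp $\theta'$-close to $F_{\bm_0}$ on the overlap, for some $\theta'=o(1)$.

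Call a class $c$ \emph{good} if $G_c$ exists and is $\theta'$-close to $F_{\bm_0}$ on $c\cap C(\bm_0)$. Let $\rho=\rho(\sigma)$ be the probability that a uniform class is good, given $\sigma$. We have just seen that $C(\bm)$ is good whp. Applying Lemma \ref{lem:larger} to the event that $\rho<\kappa$ and the class is good, we obtain, for every $\kappa>0$,
\begin{equation}\label{eq:rho}
\PP(\rho<\kappa)\ll\kappa^{1/2}+o(1).
\end{equation}

\smallskip
\emph{Step 3: good classes agree with zero classes.} We claim that
\begin{equation}\label{eq:consistent}
\E\,\ind{\bc\text{ good}}\ d_{\bc\cap C(\bm)}(G_\bc,F_\bm)=o(1).
\end{equation}
Let $I=\bc\cap C(\bm)\cap C(\bm_0)$. Lemma \ref{lem:restrict}, applied to the multiplier $\bm$, gives $\E\,\ind{\bc\text{ good}}\,d_I(G_\bc,F_{\bm_0})=o(1)$. Lemma \ref{lem:large} and \eqref{eq:overlap} give $\E\,d_I(F_{\bm_0},F_\bm)=o(1)$. So \eqref{eq:consistent} holds with $I$ in place of $\bc\cap C(\bm)$.

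Now condition on $\bc$. The restrictions of $G_\bc$ and $F_\bm$ to $\bc\cap C(\bm)$ are determined by $\sigma^-$ and $(C(\bm),F_\bm)$. These data do not involve $\bm_0$, and together they have the same law as $\sigma$. By Lemmas \ref{lem:large} and \ref{lem:larger}, applied to the multiplier $\bm_0$, whp
\[
d_I(G_\bc,F_\bm)=d_{\bc\cap C(\bm)}(G_\bc,F_\bm)+o(1)
\]
whenever $G_\bc$ exists. This proves \eqref{eq:consistent}.

\smallskip
\emph{Step 4: majority vote.} For $h\in[N]$, let $\bc(h)$ be the class of $h$ modulo a new random multiplier. Averaging only over that multiplier, put
\[
\rho(h)=\E\,\ind{\bc(h)\text{ good}},\qquad b(h)=\E\,\ind{\bc(h)\text{ good}}\,G_{\bc(h)}(h).
\]
Let $W_\sigma(h)\in\{\pm1\}$ be the sign of $b(h)$, and put $W_\sigma=1$ if $\sigma\notin\Sigma$.

The quantity $\rho(h)-b(h)F_\bm(h)$ is non-negative. By \eqref{eq:consistent}, its mean over $h\in C(\bm)$ has expectation $o(1)$. It is at least $\rho(h)$ whenever $W_\sigma(h)\ne F_\bm(h)$. Moreover, the mean of $(\rho(h)-\rho)^2$ over $C(\bm)$ is $o(1)$, because this long progression is equidistributed modulo the product of two further multipliers. Hence $\E\,\rho\,d_{C(\bm)}(W_\sigma,F_\bm)=o(1)$. By \eqref{eq:rho}, we conclude that
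\begin{equation}\label{eq:W}
W_\sigma\approx F_\bm\approx\phi_\bm\quad\text{on }C(\bm).
\end{equation}

\smallskip
\emph{Step 5: the lifted function.} Choose $\ba$ uniformly modulo $N$. The \emph{tiles} $z+\bR[N]$ with $\lfloor z/\bR\rfloor\equiv\ba\pmod N$ partition $\Z$. On each tile with $z\in X^{U^\up}$, define $\psi^\up(z+\bR h)=W_\sigma(h)$, where $\sigma$ is the sample at $z$. Put $\psi^\up=1$ elsewhere, and let $g^\up=\lambda\psi^\up$. These functions depend on the triple, on $\ba$ and on $\bm_0,\dots,\bm_J$.

Any given integer has a uniformly random position in its tile. So \eqref{eq:W} says that
\begin{equation}\label{eq:lift}
\PP\big(\bm\bx\in X^{U^\up},\ g^\up(\bm\bx)\ne g(\bx)\big)=o(1).
\end{equation}
This gives the first relation of (M2) for $g^\up$ on $U^\up$. It also gives (M3) with height $j+1$.

For the second relation of (M2), we may condition on $\bl\le X^{w/10}$. Put $N'=\lfloor N/X^w\rfloor$ and
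\[
\bv=\psi^\up[\bz;\bR,N'],\qquad\bv'=-\psi^\up[\bl\bz;\bl\bR,N'].
\]
Since $\bl N'=o(N)$, whp each of these windows lies in a single tile. So whp both belong to a family $\V$, depending on the triple and $\bl$, of size $\ll N(|\Sigma|+1)$. In particular $|\V|\le KX^{3\tau}$. On the exceptional event, replace $\bv$ by a fixed word of $\V$.

By \eqref{eq:lift}, the word $\bv$ satisfies \eqref{eq:rigidhyp} with $\phi=\psi$. On the event $\bl\bz\in X^{U^\up}$, so does $\bv'$, by \eqref{eq:lift} and the relation $g(\bl\bx)\approx g(\bx)$. We apply Lemma \ref{lem:rigid}(b) with $E=3\tau T$, auxiliary data $(\ba,\bm_0,\dots,\bm_J,\bl)$, and new multipliers. It shows that $\bv\approx\bv'$ on this event. In other words, $g^\up(\bl\bx)\approx g^\up(\bx)$ on $U^\up$.

\smallskip
\emph{Step 6: the dictionary is preserved.} Condition $\bz$ to lie in $X^{(U^\up)^+}$, and let $\F^\up=\pm\F(L^\up)$. This family has at most $KX^{4w}$ words. Every class has at least $L^\up$ points in $[N']$. By \eqref{eq:lift} and \eqref{eq:subwords}, there is $\theta''=o(1)$ such that whp the restriction of $\bv$ to the first $L^\up$ points of $C(\bm)$ is $\theta''$-close to a word of $\F^\up$.

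Given $\psi^\up$ and the triple, the word $\bv$ takes at most $KX^{3\tau}\le X^{1-\eps/2}$ values. By Lemma \ref{lem:larger}, the same property holds with probability $\gg1$ on a uniform class $(\bm,\mathbf r)$. On that class, the restriction is the window
\[
\psi^\up[\bz+\bR(\mathbf r-\bm);\,\bR\bm,\,L^\up].
\]
The shift by $\bR(\mathbf r-\bm)$ changes the law of $\bz$ by $o(1)$ in total variation. Finally, each value of $\bR\bm$ has probability $O(P^{-j-1})$. Thus $(\bR\bm,\psi^\up,\F^\up)$ is a weak model as in (i).
\end{proof}

\part{The uniformity theorem}\label{part:unif}

\section{Proof of the uniformity theorem}

\subsection{Reduction to a bilinear estimate}

\begin{proposition}\label{prop:bilinear}
There is an integer $C$, depending only on $s$, such that the following holds for large $X$. Let $M\ge X^C$, $N\ge M^C$ and $Y=MN\le X^{O(1)}$. Let $\beta,\beta'$ be real functions supported on $[M]$ and $[N]$, such that $\beta$, $\beta'$ and $f=\beta*\beta'$ are $O(1)$. Suppose that
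\begin{equation}\label{eq:nobias}
\Big|\sum_{m\in\A}\frac{\beta(m)}m\Big|\le X^{-C}
\end{equation}
for every arithmetic progression $\A$. Then $\|f\|_{U^s}\le X^{-12}Y^{(s+1)/2^s}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:unif} assuming Proposition \ref{prop:bilinear}]
Let $j=20T(C+1)$. We may assume that $k\ge(C+1)j$. Take $\beta=\alpha_j$, $\beta'=\alpha_{k-j}$, $M=(PX^\gamma)^j$ and $N=(PX^\gamma)^{k-j}$. It remains to check \eqref{eq:nobias}. The sum there equals $\E\,\lambda(\bS_j)\ind{\bS_j\in\A}$, and we may assume that $\A$ has step $q\le M$.

Fix the set of indices $i$ with $(\bm_i,q)>1$, say of size $r$, and fix the values of those multipliers. The total probability of these values is $O(P^{-r/2})$. The product of the other multipliers must be coprime to $q$, and must lie in an interval and in a residue class modulo a divisor of $q$.

We detect the arithmetic conditions by characters modulo $q$, with coefficients whose absolute values sum to at most $1$. We detect the interval by Perron's formula truncated at height $M^2$, at the cost of a factor $O(\log X)$ and an error $O(1/M)$. By independence and Lemma \ref{lem:mult}(iii), the sum in \eqref{eq:nobias} is $\ll P^{-j/20}\log X$, which suffices.
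\end{proof}

We now prove Proposition \ref{prop:bilinear}. We write $a\lesssim b$ for $a\le X^cb$, where $c$ depends only on $s$ and \emph{not} on $C$. In the rest of this section, $O(1)$ in an exponent has the same dependence. The integer $C$ is chosen last. Constants and divisor functions are $X^{o(1)}$, so they are absorbed by this notation.

Define the dual function
\[
\DD(y)=Y^{-s}\sum_{u\in\Z^s}\ \prod_{\omega\in\{0,1\}^s\setminus\{0\}}f(y+\omega\cdot u),
\]
which is $O(1)$.

\subsection{Frequencies of dilated dual functions}
We use the following form of \cite[Lemma 4.5]{GT}. Suppose that a real polynomial of degree at most $d$, with coefficient $\xi$ in degree $d\ge1$, is within $\kappa\le\delta/4$ of an integer at $\delta M$ points of an interval of length $M$, where $\delta<1/2$. Then, for $M$ larger than a suitable power of $1/\delta$, we have $\|q\xi\|\ll_d\delta^{-O_d(1)}\kappa M^{-d}$ for some $1\le q\ll_d\delta^{-O_d(1)}$.

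\begin{lemma}\label{lem:freq}
Let $1\le r\le2^s$, let $c_1,\dots,c_r=O(N)$ be integers, and let $I\subset[N]$ be an interval. Suppose that
\[
\sum_{m\le M}\Big|\sum_{n\in I}e(\xi n)\prod_{i\le r}\DD(m(n+c_i))\Big|\gtrsim MN.
\]
Then $\|q\xi\|\lesssim1/N$ for some positive integer $q\lesssim1$.
\end{lemma}

\begin{proof}
We may restrict the sum to $m\gtrsim M$. For suitable $|\theta_m|\le1$ supported there, put
\[
\Psi(y,m)=M\theta_m\ind{m\mid y}\ind I(y/m)\,e(\xi y/m).
\]
Expanding the dual functions, we obtain
\[
\frac1{Y^{rs+1}M}\Big|\sum_{y,m}\ \sum_{u_1,\dots,u_r}\Psi(y,m)\prod_{i\le r}\prod_{\omega\ne0}f(y+mc_i+\omega\cdot u_i)\Big|\gtrsim1,
\]
where $u=(u_1,\dots,u_r)$ may be restricted to a box of side $O(Y)$.

There are $t=r(2^s-1)$ factors involving $f$. For the factor indexed by $(i,\omega)$, choose $j$ with $\omega_j=1$. That factor is invariant under the shifts
\[
(y,m,u_{i,j})\mapsto(y+v,\ m+w,\ u_{i,j}-v-wc_i)\qquad(v,w\in\Z).
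\]
The support of the sum meets $O(Y^{rs})$ orbits of these shifts. We remove the $t$ factors one at a time, by Cauchy--Schwarz over the orbits. Since $\Psi$ is unbounded, we discard degenerate terms after each step.

For $w\in\Z^l$ and $\epsilon\in\{0,1\}^l$, write $m_\epsilon=m+\epsilon\cdot w$. We claim that for each $0\le l\le t$ there is $Q_l\lesssim1$ such that
\begin{equation}\label{eq:cs}
\frac1{(YM)^{l+1}Y^{rs}}\Big|\sum_{v,w\in\Z^l}\ \sum_{y,m,u}\ind{\mathcal G_l}(m,w)\,\Phi_l\prod_{\epsilon\in\{0,1\}^l}\mathcal C^{|\epsilon|}\Psi(y+\epsilon\cdot v,m_\epsilon)\Big|\gtrsim1.
\end{equation}
Here $\mathcal C$ is complex conjugation, and $\mathcal G_l$ is the set of $(m,w)$ for which the $m_\epsilon$ have pairwise greatest common divisors at most $Q_l$. The function $\Phi_l$ is the product of a cutoff, which depends only on $(u,v,w)$ and forces $u=O(Y)$, and of $2^l$ translates of each of the last $t-l$ factors.

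The case $l=0$ is the hypothesis. Given \eqref{eq:cs} for $l$, Cauchy--Schwarz over $(v,w)$ and the orbits of the next factor gives \eqref{eq:cs} for $l+1$, except that the indicator is $\ind{\mathcal G_l}(m,w)\ind{\mathcal G_l}(m+w_{l+1},w)$. On $\mathcal G_l$ and the support of $\Psi$, the least common multiple of the $m_\epsilon$ is $\gtrsim M^{2^l}$ and is at most $Y$. So
\begin{equation}\label{eq:mass}
\frac1Y\sum_y\prod_{\epsilon\in\{0,1\}^l}|\Psi(y+\epsilon\cdot v,m_\epsilon)|\lesssim1.
\end{equation}
The two copies of this product involve the independent variables $y$ and $y+v_{l+1}$, so \eqref{eq:mass} may be applied to each. For given $m$ and $w$, at most $X^{o(1)}M/Q$ values of $w_{l+1}$ have $(m_\epsilon,m_{\epsilon'}+w_{l+1})>Q$ for some $\epsilon,\epsilon'$. These terms therefore contribute $\lesssim1/Q$. They can be discarded for a suitable $Q=Q_{l+1}\ge Q_l$. This proves the claim, provided that we take $\mathcal G_{l+1}$ to be the set of tuples that remain. (Its only property that we use is the bound on greatest common divisors.)

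Take $l=t$, so that $\Phi_t$ does not depend on $y$. By \eqref{eq:cs} and \eqref{eq:mass}, for $\gtrsim M^{t+1}$ tuples $(m,w)\in\mathcal G_t$ there is $v$ for which the sum over $y$ has modulus $\gtrsim Y$. Let $\Lambda$ be the least common multiple of the $m_\epsilon$. The sum over $y$ is a geometric series, with terms of modulus at most $M^{2^t}$ and ratio $e\big(\xi\Lambda\sum_\epsilon(-1)^{|\epsilon|}/m_\epsilon\big)$. Since $\Lambda^{-1}\prod_\epsilon m_\epsilon$ is an integer $\lesssim1$, we deduce that
\[
\|\xi\,\Pi(m,w)\|\lesssim\frac{M^d}N,\qquad\text{where}\quad\Pi(m,w)=\Big(\prod_\epsilon m_\epsilon\Big)\sum_\epsilon\frac{(-1)^{|\epsilon|}}{m_\epsilon},\quad d=2^t-1.
\]

The polynomial $\Pi$ has integer coefficients and is homogeneous of degree $d$. It is non-zero, because the linear forms $m_\epsilon$ are pairwise non-proportional. Apply the quoted lemma to the first variable, and pigeonhole in the resulting $q$. This replaces $\Pi$ by its leading coefficient in that variable, and divides the bound by the corresponding power of $M$. Doing the same for each variable in turn gives $\|q\xi\|\lesssim1/N$ with $q\lesssim1$.
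\end{proof}

\subsection{A type I estimate}

\begin{lemma}\label{lem:typeI}
Let $\A\subset[N]$ be a progression of step $q\lesssim1$. Then $\|\beta*\ind\A\|_{U^s}^{2^s}\le X^{-\sqrt C/2}Y^{s+1}$.
\end{lemma}

\begin{proof}
Write $\A=I\cap(a+q\Z)$ for a real interval $I\subset[1,N]$, and put $Q=X^{\sqrt C}$. The left side equals
\[
\sum_{(m_\omega)}\ \prod_\omega\beta(m_\omega)\cdot\#\{(y,u)\in\Z^{s+1}:y+\omega\cdot u\in m_\omega\A\text{ for all }\omega\in\{0,1\}^s\}.
\]
If two of the $m_\omega$ have a common divisor greater than $Q$, then so do two vertices of the cube $(y+\omega\cdot u)_\omega$. There are $O(Y^{s+1}/Q)$ such cubes in $[Y]$. By the divisor bound, these terms contribute at most $X^{o(1)}Y^{s+1}/Q$, and we discard them.

The lattice point count is $\rho\,\mathrm{vol}+O((qM)^{O(1)}Y^s)$. Here $\mathrm{vol}$ is the volume of the region where $y+\omega\cdot u\in m_\omega I$ for all $\omega$, and $\rho$ is the density of solutions of the congruences $y+\omega\cdot u\equiv am_\omega\pmod{qm_\omega}$. The error terms are negligible, as $N\ge M^C$.

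Fix the $m_\omega$ with $\omega\ne0$, let $\Lambda$ be their product, and put $d=(m_0,\Lambda)\le Q^{O(1)}$. Our restriction on common divisors depends on $m_0$ only through $d$. We have $\rho=d\rho'/m_0$, where $\rho'$ is the density of solutions of the congruences with $\omega\ne0$ together with $y\equiv am_0\pmod{qd}$. Thus $\rho'$ depends only on $d$ and on $m_0\bmod qd$. It is at most the reciprocal of the least common multiple of the fixed $m_\omega$, and hence at most $Q^{O(1)}/\Lambda$.

Split the sum over $m_0$ according to $d$ and $m_0\bmod qd$, and detect the condition $(m_0,\Lambda)=d$ by M\"obius inversion. Write the volume as an integral. For fixed $y$, the condition $y\in m_0I$ places $m_0$ in an interval. So \eqref{eq:nobias} bounds the sum over $m_0$ by $X^{-C+o(1)}qQ^{O(1)}Y^{s+1}/\Lambda$. Summing over the other $m_\omega$ costs a power of $\log X$, and the lemma follows for large $C$.
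\end{proof}

\subsection{Degree lowering}

\begin{proof}[Proof of Proposition \ref{prop:bilinear}]
Suppose that the conclusion fails, so that $\sum_yf(y)\DD(y)\gtrsim Y$. Put
\[
\DD_m(n)=\DD(mn)\ind{[N]}(n),\qquad G=\frac1M\sum_{m\le M}\beta(m)\DD_m.
\]
Then $\sum_n\beta'(n)G(n)\gtrsim N$, and so $\sum_nG(n)^2\gtrsim N$. It follows that $|\sum_nG(n)\DD(mn)|\gtrsim N$ for some $m\gtrsim M$. Split the variable $u$ in the definition of $\DD$ into residue classes $b$ modulo $m$. This writes the last sum as $Y^{-s}$ times a sum of $m^s$ Gowers inner products, of $G$ with the functions $n\mapsto f(mn+\omega\cdot b)$. These functions are supported on intervals of length $\lesssim N$. By the Gowers--Cauchy--Schwarz inequality, we obtain the case $t=s$ of
\begin{equation}\label{eq:Ut}
\|G\|_{U^t}^{2^t}\gtrsim N^{t+1}.
\end{equation}

Suppose that \eqref{eq:Ut} holds for some $2\le t\le s$. By convexity and Parseval's identity,
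\begin{align*}
\|G\|_{U^t}^{2^t}=\sum_{a\in\Z}\|G\cdot G(\cdot+a)\|_{U^{t-1}}^{2^{t-1}}
&\ll\frac1M\sum_{m\le M}\sum_{a\in\Z}\|G\cdot\DD_m(\cdot+a)\|_{U^{t-1}}^{2^{t-1}}\\
&=\sum_{h\in\Z^{t-2}}\int_0^1|\widehat{\Delta_hG}(\xi)|^2\ \frac1M\sum_{m\le M}|\widehat{\Delta_h\DD_m}(\xi)|^2\,d\xi.
\end{align*}
We have $\sum_h\int_0^1|\widehat{\Delta_hG}|^2\ll N^{t-1}$. So we may restrict to the pairs $(h,\xi)$ for which the average over $m$ is $\gtrsim N^2$. By Lemma \ref{lem:freq}, each such $\xi$ satisfies $\|q\xi\|\lesssim1/N$ for some $q\lesssim1$. These frequencies lie in a set of measure $\lesssim1/N$ that does not depend on $h$. Hence one of them satisfies
\begin{equation}\label{eq:major}
\sum_{h\in\Z^{t-2}}|\widehat{\Delta_hG}(\xi)|^2\gtrsim N^t.
\end{equation}
If $t\ge3$, the left side is a Gowers inner product of order $t-1$ of copies of $G$, two of which are multiplied by linear phases. It is therefore at most $\|G\|_{U^{t-1}}^{2^{t-1}}$, and \eqref{eq:Ut} holds for $t-1$.

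By descending induction we reach $t=2$. There \eqref{eq:major} says that $|\widehat G(\xi)|\gtrsim N$, where $\|q\xi\|\lesssim1/N$ and $q\lesssim1$. By partial summation, $|\sum_{n\in\A}G(n)|\gtrsim N$ for some progression $\A\subset[N]$ of step $q$. Equivalently,
\[
\Big|\sum_y(\beta*\ind\A)(y)\,\DD(y)\Big|\gtrsim Y.
\]
The Gowers--Cauchy--Schwarz inequality now gives $\|\beta*\ind\A\|_{U^s}^{2^s}\gtrsim Y^{s+1}$. This contradicts Lemma \ref{lem:typeI} if $C$ is large enough in terms of $s$.
\end{proof}

\end{document}
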